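\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exact Limits on Coherence Induced by Incoherent Pumping and Decay in Multilevel Atomic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the states that incoherent pumping and spontaneous decay can prepare in atoms with $N$ lower and $M$ upper levels. The dipole moments, the level splittings, the polarization, the time dependence of the broadband pump and the control fields within each group of levels are arbitrary. Only the smallest and largest photon occupation numbers are fixed. A state can be prepared if and only if it has no optical coherence and any $k$ lower and $l$ upper orthogonal states together hold a population of at most $(1-x^ky^l)/(1-x^Ny^M)$, where $x$ and $y$ are explicit functions of the two occupation numbers. This gives the exact maxima of the trapped population and of the noise-induced coherence. We also find the largest trapped population under constant pumping, and all coherent steady states of the three-level $\Lambda$ system at given splitting and decay rate. Finally, we obtain the exact set of preparable states for reservoirs with memory, in a range of temperatures that is unrestricted when $M=1$.
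\end{abstract}
\maketitle

\section{\label{sec:intro}Introduction}

Atomic coherence underlies coherent population trapping (CPT) \cite{Arimondo} and electromagnetically induced transparency \cite{EIT}. It is usually produced by lasers, but incoherent light also produces it when several transitions share the same field modes \cite{Fleischhauer92,Kozlov}. Ou, Liang and Li \cite{Ou} showed that a three-level $\Lambda$ atom with degenerate lower levels and parallel dipoles is pumped into a pure CPT state, unless its pump rates are proportional to its decay rates. Later work treated two reservoirs at different temperatures \cite{Li}, the $\Lambda$ system with split levels \cite{KoyuLambda}, and the V system in polarized light \cite{KoyuV,Donati}. Each of these papers solves a particular model. They leave open how much coherence a given incoherent source can induce when the atom and the pumping sequence are chosen as well as possible.

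Related questions have been studied in control theory and thermodynamics. Reachable sets under coherent and incoherent control have been characterized for a qubit \cite{Pechen}, and bounded for multilevel systems at finite temperature \cite{vomEnde}. Clivaz \emph{et al.} \cite{Clivaz} found an attainable majorization bound for cooling with a machine that is rethermalized after every cycle. The upper levels of an atom are not such a machine, because they hold part of the population and cannot be reset separately. Closest to our question is the work of Wojew\'odka-\'Sci\k{a}\.zko, Pucha{\l}a and Korzekwa \cite{Engines}, who asked which states can be reached by alternating thermal operations at two temperatures. At finite temperatures they solved the problem for a qubit and gave inner and outer bounds in higher dimensions.

Here we answer the question exactly for any numbers of lower and upper levels. The spectra of the preparable states form a polytope, which we give in closed form. No pumping sequence leads out of this set, and one optical transition, together with controls inside each group of levels, suffices to approach every point of it. The CPT state of Ref.~\cite{Ou} is one vertex in a limiting case. We then show when constant pumping traps as much population as modulated pumping, and how the polytope grows when the reservoirs have memory. The last result solves the problem of Ref.~\cite{Engines} for a family of systems of every dimension.

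Section~\ref{sec:model} sets up the master equation. Section~\ref{sec:general} derives the set of preparable states, Sec.~\ref{sec:steady} treats steady states under constant pumping, and Sec.~\ref{sec:memory} removes the Markov approximation. We discuss the results in Sec.~\ref{sec:disc}.

\section{\label{sec:model}Master Equation of the Multilevel Atomic System}

The atom has a lower manifold of $N$ levels and an upper manifold of $M$ levels, with projectors $\Pi_g$ and $\Pi_e$. The $\Lambda$ system has $(N,M)=(2,1)$ and the V system has $(N,M)=(1,2)$. We call an operator block diagonal if it commutes with $\Pi_g$, and we set $\hbar=1$.

The spectrum of the radiation is taken to be flat on the scale of the splittings and control fields within each manifold. We keep all interference terms between transitions and choose polarizations $\alpha$ that diagonalize the correlation matrix of the field. The Born--Markov equation \cite{Tscherbul} then has the form
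\begin{equation}
\dot\rho=-i[H,\rho]+\sum_\alpha\big(\D[D_\alpha]+q_\alpha\D[D_\alpha^\dagger]\big)\rho+\sum_\beta\D[L_\beta]\rho ,
\label{eq:master}
\end{equation}
where $\D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. The operator $D_\alpha=\Pi_gD_\alpha\Pi_e$ describes spontaneous and stimulated emission into channel $\alpha$. If the channel has mean photon number $n_\alpha$, the ratio of absorption to emission is $q_\alpha=n_\alpha/(n_\alpha+1)$. The operators $H$ and $L_\beta$ are Hermitian and block diagonal. The Hamiltonian contains splittings, level shifts and control fields, and the $L_\beta$ describe fluctuating fields. No coherent field connects the two manifolds.

We assume only that
\begin{equation}
q_-\le q_\alpha\le q_+,\qquad 0\le q_-<q_+\le1 ,
\label{eq:range}
\end{equation}
and write $q_\pm=n_\pm/(n_\pm+1)$. If the pump may be switched off, $n_-$ is the occupation number of the ambient radiation. A \emph{protocol} is any bounded, piecewise continuous choice of $H(t)$, $D_\alpha(t)$, $L_\beta(t)$ and $q_\alpha(t)$ that obeys Eq.~(\ref{eq:range}).

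The model solved in Ref.~\cite{Ou}, with upper level $|a\rangle$ and lower levels $|b\rangle,|c\rangle$, has $H=0$ and two channels:
\begin{equation}
D_1=(\sqrt{\gamma_1}|b\rangle+\sqrt{\gamma_2}|c\rangle)\langle a|,\quad q_1=0;\qquad
D_2=(\sqrt{r_1}|b\rangle+\sqrt{r_2}|c\rangle)\langle a|,\quad q_2=1 .
\end{equation}
Its condition $r_2\gamma_1+r_1\gamma_2-2\sqrt{r_1r_2\gamma_1\gamma_2}\ne0$ says that $D_1$ and $D_2$ are linearly independent. When it fails, the two channels merge into one with a single value of $q$.

The block-diagonal part of $\rho$ obeys Eq.~(\ref{eq:master}) by itself, so in deriving bounds we may take $\rho$ block diagonal. As is common in control theory \cite{Malvetti}, we work in an instantaneous eigenbasis of $\rho$, chosen with each vector in one manifold. We call these vectors levels, and the eigenvalues $p_u$ their populations. Let $P_S$ project on a set $S$ of levels, and put $p(S)=\sum_{u\in S}p_u$. Since $P_S$ commutes with $\rho$, the Hamiltonian drops out of $\Tr P_S\dot\rho$, and
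\begin{equation}
\Tr P_S\dot\rho=\sum_{u\in S,\ v\notin S}J_{v\to u}.
\label{eq:cut}
\end{equation}
For a lower level $g$ and an upper level $e$, and for two levels $u,v$ of the same manifold, the currents are
\begin{equation}
J_{e\to g}=-J_{g\to e}=\sum_\alpha|\langle g|D_\alpha|e\rangle|^2(p_e-q_\alpha p_g),\qquad
J_{v\to u}=\sum_\beta|\langle u|L_\beta|v\rangle|^2(p_v-p_u).
\label{eq:currents}
\end{equation}
These equations are exact consequences of Eq.~(\ref{eq:master}). The atomic coherence is contained in the orientation of the eigenbasis.

\section{\label{sec:sol}Solutions to the Master Equation}

We first consider all protocols at once and find the states they can prepare. We then restrict the protocol to be constant, which is the usual steady-state problem. Last, we allow reservoirs with memory.

\subsection{\label{sec:general}General Solution: The Set of Preparable States}

Define
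\begin{equation}
x=\frac{q_-(1+q_+)}{q_+(1+q_-)},\qquad y=\frac{1+q_-}{1+q_+},\qquad Z=1-x^Ny^M .
\end{equation}
Then $0\le x<1$ and $0<y<1$, and substitution gives
\begin{equation}
\frac{x(1-y)}{1-x}=q_-,\qquad \frac{1-y}{y(1-x)}=q_+ .
\label{eq:key}
\end{equation}
We say that a block-diagonal projector has type $(k,l)$ if its rank is $k$ in the lower manifold and $l$ in the upper one. Let $\K$ be the set of block-diagonal density matrices such that
\begin{equation}
\Tr\rho P\le f(k,l)\equiv\frac{1-x^ky^l}{1-x^Ny^M}
\label{eq:K}
\end{equation}
for all $k,l$ and every projector $P$ of type $(k,l)$. Here $0^0=1$. The set $\K$ is compact and convex.

\medskip
\noindent\textbf{Theorem 1.} \emph{(a) Under every protocol, the quantity $F(\rho)=\max_P[\Tr\rho P-f(k,l)]$, with the maximum taken over projectors of all types, is nonincreasing. In particular, a state in $\K$ stays in $\K$.}

\emph{(b) For every $\sigma\in\K$ and $\epsilon>0$ there is a protocol that brings every initial state within trace distance $\epsilon$ of $\sigma$. It needs only one radiative channel, $D\propto|g_1\rangle\langle e_1|$, with $q$ switched between $q_-$ and $q_+$.}
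\medskip

For the proof, give each lower level the weight $w_u=x$ and each upper level the weight $w_u=y$. Let $w(S)=\prod_{u\in S}w_u$ and $f(S)=[1-w(S)]/Z$. By Ky Fan's maximum principle, the maximum of $\Tr\rho P$ at fixed type is attained on eigenvectors of $\rho$. Hence $F=\max_S[p(S)-f(S)]$, and $\K$ is the set on which $F=0$. For $v\notin S$ we have
\begin{equation}
f(S\cup v)-f(S)=w(S)(1-w_v)/Z .
\label{eq:increment}
\end{equation}
This increment does not grow when $S$ is enlarged. Thus $f$ is submodular: $f(S\cup S')+f(S\cap S')\le f(S)+f(S')$.

\emph{Proof of (a).} On bounded time intervals $\rho(t)$ and $F(t)$ are Lipschitz functions. Consider a time $t$ at which both are differentiable, and let $S$ attain the maximum at that time. The function $s\mapsto F(s)-\Tr\rho(s)P_S+f(S)$ is nonnegative and vanishes at $s=t$. Therefore $\dot F=\Tr P_S\dot\rho$.

Take $u\in S$ and $v\notin S$. Neither removing $u$ nor adding $v$ increases $p(S)-f(S)$, so Eq.~(\ref{eq:increment}) gives
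\begin{equation}
p_u\ge w(S\setminus u)\,\frac{1-w_u}{Z},\qquad p_v\le w(S\setminus u)\,\frac{w_u(1-w_v)}{Z}.
\end{equation}
It follows that
\begin{equation}
p_v\le\frac{w_u(1-w_v)}{1-w_u}\,p_u .
\end{equation}
If $u$ is lower and $v$ is upper, Eq.~(\ref{eq:key}) turns this into $p_v\le q_-p_u$. If $u$ is upper and $v$ is lower, it becomes $q_+p_v\le p_u$. If both lie in one manifold, it gives $p_v\le p_u$. In each case Eqs.~(\ref{eq:range}) and (\ref{eq:currents}) show that $J_{v\to u}\le0$. By Eq.~(\ref{eq:cut}), $\dot F\le0$ almost everywhere, which proves (a).

\emph{Proof of (b).} Fix a basis $g_1,\dots,g_N,e_1,\dots,e_M$. A short, strong pulse of $H$ approximates any block-diagonal unitary. We can therefore move any pair $g,e$ onto the radiative transition, let it relax at $q_\pm$, and move it back. Complete relaxation is a map $T^\pm_{ge}$ that conserves $p_g+p_e$, sets $p_e=q_\pm p_g$, and leaves the other populations unchanged. A short, strong noise $L\propto|u\rangle\langle v|+|v\rangle\langle u|$ similarly relaxes two levels of one manifold toward equal populations. Any relaxation may be stopped partway, and all relaxations keep diagonal states diagonal. A finite product of these ideal maps is approximated arbitrarily well by protocols, so it suffices to work with the ideal maps.

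We first prepare the vertices. To each ordering $\pi=(u_1,\dots,u_{N+M})$ of the levels, assign the populations
\begin{equation}
p^\pi_{u_j}=w_{u_1}\cdots w_{u_{j-1}}(1-w_{u_j})/Z .
\label{eq:vertex}
\end{equation}
These are successive increments of $f$. They sum to one, and they satisfy $p^\pi(S)\le f(S)$ because the increments do not grow with the set. By Eq.~(\ref{eq:key}), $p^\pi_e=q_-p^\pi_g$ if $g$ immediately precedes $e$, and $p^\pi_e=q_+p^\pi_g$ if $e$ immediately precedes $g$. Exchanging these neighbors in $\pi$ changes no other population. Hence, on the states (\ref{eq:vertex}), $T^+_{ge}$ moves $e$ ahead of its neighbor $g$, and $T^-_{ge}$ moves it back.

Start from $\pi_0=(g_1,\dots,g_N,e_1,\dots,e_M)$. Use $T^+$ steps to move $e_1$ past $g_N,\dots,g_1$, and do the same for $e_2,\dots,e_M$ in turn. Then undo all the exchanges in reverse order with $T^-$ steps. This cycle $C$ has $2NM$ steps and leaves $p^{\pi_0}$ fixed.

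Every level takes part in a $T^+$ step, which destroys all its coherences, and no step creates coherence. After one cycle any state is therefore diagonal, and $C$ acts on it as a stochastic matrix. From every level this matrix leads to $g_1$ with positive probability. Indeed, an atom in $e_j$ can stay there until the step $T^+_{g_1e_j}$ and then fall to $g_1$. An atom in $g_i$ with $i>1$ can rise to $e_1$ in the step $T^+_{g_ie_1}$ and continue in the same way. An atom in $g_1$ can stay there through every step. If $\eta>0$ is the least of these probabilities, then
\begin{equation}
\|C^mp-p^{\pi_0}\|_1\le2(1-\eta)^m
\label{eq:doeblin}
\end{equation}
for every distribution $p$. Any other $p^\pi$ is obtained from $p^{\pi_0}$ by finitely many $T^+$ steps and a permutation within each manifold.

Now let $p$ be the list of eigenvalues of $\sigma\in\K$. Call $S$ tight if $p(S)=f(S)$. By submodularity, unions and intersections of tight sets are tight, a standard fact in the theory of polymatroids \cite{Edmonds}. Take a maximal chain of tight sets from the empty set to the full set. If each step of the chain adds one level, then $p$ is one of the $p^\pi$. Otherwise some step adds two levels $u$ and $v$. No tight set contains exactly one of them, since such a set would refine the chain.

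In that case, transfer population between $u$ and $v$ in the direction opposite to their relaxation, using $q_+$ if they lie in different manifolds. If the pair is already relaxed, choose either direction. All tight sets stay tight. Stop at the first point $p'$ where another set becomes tight. The populations are still nonnegative, because the constraint on the complement of a level implies this. Then $p$ results from $p'$ by a partial or complete relaxation, and $p'$ has more tight sets than $p$. After finitely many repetitions we arrive at some $p^\pi$. Thus $p$ can be prepared from a vertex, and a final unitary gives $\sigma$. This proves Theorem 1.

\medskip
The theorem also constrains long-time states, whatever the initial state. A constant or periodic protocol maps the compact convex set $\K$ into itself, so it has a steady state or periodic orbit there. A unique steady state or unique periodic orbit must therefore lie in $\K$. In particular, $\K$ contains the thermal states $\tau_q\propto\Pi_g+q\Pi_e$ with $q_-\le q\le q_+$. For $q>0$ this follows by giving every pair $g_i,e_j$ its own channel, and for $q=0$ by continuity. Hence $\K$ is exactly the closure of the set of states reachable from thermal equilibrium.

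The largest population that can be trapped in any prescribed superposition $|\psi\rangle$ of lower levels is
\begin{equation}
\max_{\rho\in\K}\langle\psi|\rho|\psi\rangle=\frac{1-x}{1-x^Ny^M}.
\label{eq:fidelity}
\end{equation}
The coherence between two orthogonal states of one manifold is at most half the difference between the extreme eigenvalues of that block. In the lower block the eigenvalues lie between $1-f(N-1,M)$ and $f(1,0)$. Both ends are reached at a vertex whose ordering begins and ends with a lower level, and a rotation then gives equality. The upper block is treated in the same way. For $N\ge2$ and for $M\ge2$, respectively, we obtain
\begin{equation}
\max|\rho_{gg'}|=\frac{(1-x)(1-x^{N-1}y^M)}{2Z},\qquad
\max|\rho_{ee'}|=\frac{(1-y)(1-x^Ny^{M-1})}{2Z}.
\end{equation}
For three levels these become
\begin{equation}
\Lambda:\ \ \frac{q_+-q_-}{2(q_++q_-+q_+q_-)},\qquad\qquad
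\mathrm{V}:\ \ \frac{q_+-q_-}{2(1+q_++q_-)} .
\label{eq:three}
\end{equation}
The coherence $|\rho_{bc}|=1/2$ found in Ref.~\cite{Ou} thus belongs to $\K$ only when $q_-=0$. For a V system with $q_-=0$, the setting of Refs.~\cite{KoyuV,Donati}, the maximum over all dipoles, splittings and modulations is $n_+/(4n_++2)$.

In weak light, $q_\pm\to0$ at fixed ratio, we have $y\to1$ and the upper levels are empty. Equation~(\ref{eq:K}) then says that the lower block is majorized by a geometric distribution of ratio $q_-/q_+$, which is the form of the bound in Ref.~\cite{Clivaz}. At finite intensity Eq.~(\ref{eq:K}) couples the two manifolds.

\subsection{\label{sec:steady}Steady State Solutions Under Constant Pumping}

The protocol above is modulated in time. We now ask how much population a constant protocol can trap. Let $q_->0$ and $\kappa=q_-/q_+=xy$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Among constant protocols with a unique steady state, the largest steady population of a lower state is}
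\begin{equation}
\Bigg[\sum_{i=0}^{N-1}\kappa^{\min(i,M)}+q_-\sum_{j=0}^{M-1}\kappa^{\min(j,N-1)}\Bigg]^{-1}.
\label{eq:static}
\end{equation}
\emph{It is attained with two polarizations. It equals the optimum (\ref{eq:fidelity}) if $M=N-1$ or $M=N$, and is strictly smaller otherwise.}
\medskip

The proof is related to the pathway bounds for classical networks \cite{Liang}, and the optimal atom resembles the multilevel thermal machines of Ref.~\cite{Silva}.

To derive the bound, add weak channels $\epsilon|g_i\rangle\langle e_j|$ with $q=q_+$ for all $i,j$. In any eigenbasis, every lower level is then coupled to every upper level. By compactness and uniqueness, block-diagonal steady states of the perturbed equation tend to the original steady state as $\epsilon\to0$. It suffices to bound them.

Grow a tree from the most populated lower level, whose population we call $\lambda$. Let $S$ be the set of levels already in the tree. The total current (\ref{eq:cut}) into $S$ vanishes, so some coupled pair $u\in S$, $v\notin S$ has $J_{v\to u}\ge0$. Attach $v$ to $u$. Equation~(\ref{eq:currents}) gives $p_v\ge q_-p_u$ if $v$ is upper and $u$ is lower, $p_v\ge p_u/q_+$ in the opposite case, and $p_v\ge p_u$ within a manifold.

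Let $d$ count the steps from an upper to a lower level on the path from the root to $v$. Then $p_v\ge\lambda\kappa^d$ if $v$ is lower, and $p_v\ge q_-\lambda\kappa^d$ if $v$ is upper. These $d$ steps use $d$ distinct upper levels and $d$ distinct lower levels other than the root. A lower level attached after $i$ other lower levels therefore has $d\le\min(i,M)$. An upper level attached after $j$ other upper levels has $d\le\min(j,N-1)$. Summing the populations shows that $\lambda$ is at most (\ref{eq:static}).

To attain the bound, take the two channels
\begin{equation}
D_-=\sum_{i=1}^{\min(N,M)}c_i|g_i\rangle\langle e_i|,\qquad
D_+=\sum_{i=1}^{\min(N-1,M)}c_i|g_{i+1}\rangle\langle e_i|
\end{equation}
at $q_-$ and $q_+$, with distinct $c_i>0$. They form a zigzag chain $g_1,e_1,g_2,e_2,\dots$. Any remaining levels lie in the same manifold as the last level of the chain. Join them to that level in a line by a hopping Hamiltonian $H$.

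Along the chain, take $p_{g_i}=\lambda\kappa^{i-1}$ and $p_{e_i}=q_-\lambda\kappa^{i-1}$. Give each remaining level the population of the last level of the chain. Both dissipators keep this state diagonal, every link is balanced, and $H$ commutes with the state. It is therefore stationary, and normalization makes $\lambda$ equal to (\ref{eq:static}).

For uniqueness we use Frigerio's theorem \cite{Frigerio}: a steady state of full rank is the only steady state if only scalars commute with $H$, the jump operators and their adjoints. The nonzero eigenvalues of $D_\pm D_\pm^\dagger$ and $D_\pm^\dagger D_\pm$ are simple, so every chain level is an eigenvector of such a commuting operator. The links force the eigenvalues to be equal. Powers of $H$ applied to the last chain level span the remaining levels, so the operator is a scalar.

Finally, order the levels along the chain and put the remaining ones last. The corresponding vertex (\ref{eq:vertex}) attains (\ref{eq:fidelity}). It has the same population ratios along the chain as the steady state just constructed, but each remaining level is reduced by a further factor $x$ or $y$. The two optima thus agree exactly when no level remains, that is, when $M=N-1$ or $M=N$. This proves Theorem 2.

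\medskip
In Theorem 2 the Hamiltonian is free. For the $\Lambda$ system we can also prescribe the splitting. Take $H=\frac{\Delta}{2}(|b\rangle\langle b|-|c\rangle\langle c|)$ with $\Delta>0$, and no fluctuating fields. Take constant channels $D_\alpha=\sqrt{n_\alpha+1}\,|d_\alpha\rangle\langle a|$ with $0\le n_-\le n_\alpha\le n_+<\infty$, where the $|d_\alpha\rangle$ are arbitrary vectors in the lower manifold. The total spontaneous decay rate is $\sum_\alpha\langle d_\alpha|d_\alpha\rangle$. For a block-diagonal state with upper population $\mu$ and lower eigenvalues $\lambda_1,\lambda_2$, put
\begin{equation}
A_i=(n_-+1)\mu-n_-\lambda_i,\qquad B_i=n_+\lambda_i-(n_++1)\mu .
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Such a state with $\rho_{bc}\neq0$ is stationary for some choice of channels with total decay rate at most $\gamma$ if and only if $A_i\ge0$, $B_i\ge0$ and $A_i+B_i>0$ for $i=1,2$, and}
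\begin{equation}
|\rho_{bc}|\le\frac{\gamma}{4\Delta}\,
\frac{(A_1+A_2)\sqrt{B_1B_2}+(B_1+B_2)\sqrt{A_1A_2}}{\sqrt{(A_1+B_1)(A_2+B_2)}} .
\label{eq:split}
\end{equation}

To prove this, write $n_\alpha=\theta_\alpha n_-+(1-\theta_\alpha)n_+$ and define the positive semidefinite matrices $\Gamma^-=\sum_\alpha\theta_\alpha|d_\alpha\rangle\langle d_\alpha|$ and $\Gamma^+=\sum_\alpha(1-\theta_\alpha)|d_\alpha\rangle\langle d_\alpha|$. In the eigenbasis of the lower block, stationarity reads
\begin{equation}
i[H,\rho]_{jk}=\tfrac12(A_j+A_k)\Gamma^-_{jk}-\tfrac12(B_j+B_k)\Gamma^+_{jk}.
\label{eq:lambda}
\end{equation}
The equation for $\mu$ follows from conservation of the trace. The left side has zero diagonal. Its off-diagonal element has modulus $\Delta|\rho_{bc}|\neq0$, because the norm of the commutator does not depend on the basis.

Put $s_i=\Gamma^-_{ii}+\Gamma^+_{ii}$. Both $s_i$ are positive, since otherwise $\Gamma^\pm_{12}=0$. The diagonal equations $A_i\Gamma^-_{ii}=B_i\Gamma^+_{ii}$ then give $A_iB_i\ge0$. Together with
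\begin{equation}
(n_++1)A_i+(n_-+1)B_i=(n_+-n_-)\lambda_i\ge0 ,
\end{equation}
this gives $A_i,B_i\ge0$. Suppose that $A_2=B_2=0$. Then $\lambda_2=\mu=0$, so $A_1=0$, $B_1>0$ and $\Gamma^+_{11}=0$. The off-diagonal element on the right of Eq.~(\ref{eq:lambda}) would vanish, which is impossible. The same argument applies to $i=1$. Therefore
\begin{equation}
\Gamma^-_{ii}=\frac{s_iB_i}{A_i+B_i},\qquad \Gamma^+_{ii}=\frac{s_iA_i}{A_i+B_i}.
\label{eq:gammas}
\end{equation}
Inserting $|\Gamma^\pm_{12}|^2\le\Gamma^\pm_{11}\Gamma^\pm_{22}$ and $\sqrt{s_1s_2}\le\gamma/2$ in the off-diagonal equation yields (\ref{eq:split}).

Conversely, take two channels at $n_\pm$, with $\Gamma^\pm=|d_\pm\rangle\langle d_\pm|$ and diagonal elements (\ref{eq:gammas}) at $s_1=s_2=s$. Choose the phases of $\Gamma^\pm_{12}$ so that both off-diagonal terms on the right of Eq.~(\ref{eq:lambda}) have the phase of the left side. By (\ref{eq:split}), the moduli agree for some $s\le\gamma/2$. This proves Theorem 3.

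\subsection{\label{sec:memory}Solutions Beyond the Markov Approximation}

A reservoir with memory, such as a thermal cavity mode, can drive a transition past its equilibrium population ratio. To include such effects, we take each manifold to be degenerate and replace Eq.~(\ref{eq:master}) by a sequence of \emph{thermal operations}. In each one the atom undergoes an arbitrary energy-conserving unitary together with a fresh reservoir. The reservoir starts in a thermal state whose Boltzmann factor at the optical frequency is some $q\in[q_-,q_+]$. This is the setting of Ref.~\cite{Engines}.

A thermal operation leaves $\tau_q$ fixed and keeps block-diagonal states block diagonal. Give each lower level the length $\omega_u=1$ and each upper level the length $\omega_u=q$, and let $\omega(S)=\sum_{u\in S}\omega_u$. We use the thermomajorization theorem \cite{HO,Lostaglio}, by which the following are equivalent for diagonal states $p,p'$: (i) thermal operations at $q$ bring $p$ arbitrarily close to $p'$; (ii) a stochastic matrix that fixes $\omega$ maps $p$ to $p'$; (iii) every point $(\omega(S),p'(S))$ lies on or below the least concave function above all the points $(\omega(S),p(S))$.

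Assume $0<q_-<q_+<1/M$. For $M=1$ this allows all finite positive occupation numbers. Define
\begin{equation}
z=\frac{q_-(1-Mq_+)}{q_+(1-Mq_-)},\qquad
h(k,l)=1-z^k+l\,q_+(1-z)z^k,\qquad
\tilde f(k,l)=\frac{h(k,l)}{h(N,M)} .
\end{equation}
Let $\tilde\K$ be defined by Eq.~(\ref{eq:K}) with $\tilde f$ in place of $f$.

\medskip
\noindent\textbf{Theorem 4.} \emph{Thermal operations with $q\in[q_-,q_+]$ leave $\tilde\K$ invariant. Sequences of them at $q_-$ and $q_+$ approach every state of $\tilde\K$ from every initial state. Hence $\tilde\K$ is exactly the closure of the set reachable from $\tau_q$.}
\medskip

Since $Mq<1$, the numbers $k+lq$ are ordered first by $k$ and then by $l$. Let $\Phi_q$ be the piecewise linear function through the points $(k+lq,\tilde f(k,l))$. Apart from the common factor $(1-z)/h(N,M)$, its slopes are
\begin{equation}
a_k=z^k\frac{q_+}{q}\quad\text{on }[k,k+Mq],\qquad
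b_k=z^k\frac{1-Mq_+}{1-Mq}\quad\text{on }[k+Mq,k+1].
\end{equation}
The inequality $a_k\ge b_k$ is equivalent to $q\le q_+$, and $b_k\ge a_{k+1}$ is equivalent to $q\ge q_-$. Thus $\Phi_q$ is concave. Moreover, $a_k=b_k$ at $q_+$ and $b_k=a_{k+1}$ at $q_-$.

Let $\mathcal T$ be a thermal operation at $q$, let $\rho\in\tilde\K$, and let $P$ have type $(k,l)$. In the eigenbasis of $\rho$, put $t_u=\Tr P\,\mathcal T(|u\rangle\langle u|)\in[0,1]$. Since $\tau_q$ is fixed, $\sum_ut_u\omega_u=k+lq$. With $S_s=\{u:t_u>s\}$, Jensen's inequality gives
\begin{equation}
\Tr P\,\mathcal T(\rho)=\int_0^1p(S_s)\,ds\le\int_0^1\Phi_q\big(\omega(S_s)\big)\,ds\le\Phi_q(k+lq)=\tilde f(k,l).
\end{equation}
This proves invariance.

For the converse, lay out the levels as consecutive intervals of lengths $\omega_u$ on $[0,N+Mq]$. Call the intervals $I_u$ for the order $g_1,\dots,g_N,e_1,\dots,e_M$, and $I'_u$ for the order $e_1,\dots,e_M,g_1,\dots,g_N$. Let $\xi_u$ and $\xi'_u$ be the increments of $\Phi_q$ over $I_u$ and $I'_u$. They are increments of $\tilde f$, so they do not depend on $q$. Define the transition probabilities
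\begin{equation}
R_+(v|u)=\frac{|I_u\cap I'_v|}{\omega_u}\quad\text{at }q=q_+,\qquad
R_-(v|u)=\frac{|I'_u\cap I_v|}{\omega_u}\quad\text{at }q=q_- .
\end{equation}
Each matrix is stochastic and fixes the corresponding $\omega$. At $q_+$ the function $\Phi_q$ is linear on every $I_u$, so $R_+\xi=\xi'$. At $q_-$ it is linear on every $I'_u$, so $R_-\xi'=\xi$.

The cycle $R_-R_+$ therefore fixes $\xi$. From the overlaps of the intervals, it takes $e_j$ to $g_N$, $g_i$ to $g_{i-1}$ for $i>1$, and $g_1$ to $g_1$, each with positive probability. After $N$ cycles every level leads to $g_1$ with positive probability. As in Eq.~(\ref{eq:doeblin}), every diagonal state converges to $\xi$. An arbitrary state can first be replaced by $\tau_{q_+}$, through exchange with a thermal copy of the atom. The same exchange, applied to a state of $\tilde\K$, shows that every $\tau_q$ with $q\in[q_-,q_+]$ lies in $\tilde\K$.

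At $q_+$, the concave function that condition (iii) assigns to $\xi$ is $\Phi_{q_+}$ itself. One more operation at $q_+$ thus approaches any $p$ with $p(S)\le\Phi_{q_+}(\omega(S))=\tilde f(S)$. A block-diagonal unitary, which conserves energy, gives the required eigenbasis. This proves Theorem 4.

\medskip
For $N=M=1$ the set $\tilde\K$ is the qubit segment found in Ref.~\cite{Engines}. For a single reservoir and a given initial state, the polymatroid form of thermomajorization has been described in Ref.~\cite{Meroi}. The additional step here is to find one function $\tilde f$ that is concave in $k+lq$ at both temperatures and is attained.

\section{\label{sec:disc}Discussion and Conclusion}

Table~\ref{tab:compare} compares the three kinds of pumping for a $\Lambda$-type atom with one upper level and $N$ lower levels. Under constant pumping the trapped population falls as $1/N$, because the single upper level must balance all the lower levels at once. Under modulated pumping the upper level serves them in turn, and the population stays above $1-x$ for every $N$. The gain from modulation therefore grows without bound as $N$ increases.

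\begin{table}[h]
\caption{\label{tab:compare}Largest population of a lower state for $M=1$ and $0<n_-<n_+<\infty$. In this case $z=n_-/n_+$ and $x=z(2n_++1)/(2n_-+1)$.}
\begin{tabular}{|l|c|}
\hline
Pumping & Largest population\\
\hline
Constant, broadband & $1/[1+q_-+(N-1)q_-/q_+]$\\
Modulated, broadband & $(1-x)/(1-x^Ny)$\\
Modulated, with memory & $(1-z)/[1-z^N+q_+(1-z)z^N]$\\
\hline
\end{tabular}
\end{table}

Memory matters most in intense light. As $n_\pm\to0$ at fixed ratio, the last two rows of the table coincide. As $n_\pm\to\infty$ at fixed ratio, broadband light saturates every transition and $\K$ shrinks to the maximally mixed state. With memory, the trapped population stays above $1-n_-/n_+$.

These limits are optima over atoms and protocols, and a particular atom may fall short of them. The protocols of Theorem 1 use strong control pulses and unrestricted time, and we have not minimized their duration. Measurement with feedback is excluded. We have not treated atoms with more than two manifolds, or reservoirs with memory when $q_+\ge1/M$.

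In conclusion, the states that broadband incoherent pumping and decay can prepare are exactly those satisfying Eq.~(\ref{eq:K}). The set depends only on the numbers of levels and on the two extreme occupation numbers of the radiation. Dipole alignment, polarization and timing determine which state in the set is reached.

\begin{thebibliography}{99}
\bibitem{Arimondo} E. Arimondo, Prog. Opt. \textbf{35}, 257 (1996).
\bibitem{EIT} M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. \textbf{77}, 633 (2005).
\bibitem{Fleischhauer92} M. Fleischhauer, C. H. Keitel, M. O. Scully, and C. Su, Opt. Commun. \textbf{87}, 109 (1992).
\bibitem{Kozlov} V. V. Kozlov, Y. Rostovtsev, and M. O. Scully, Phys. Rev. A \textbf{74}, 063829 (2006).
\bibitem{Ou} B.-Q. Ou, L.-M. Liang, and C.-Z. Li, arXiv:0711.1994.
\bibitem{Li} S.-W. Li, C. Y. Cai, and C. P. Sun, arXiv:1407.4290.
\bibitem{KoyuLambda} S. Koyu and T. V. Tscherbul, arXiv:2108.07457.
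\bibitem{KoyuV} S. Koyu, A. Dodin, P. Brumer, and T. V. Tscherbul, arXiv:2001.09230.
\bibitem{Donati} L. Donati, F. S. Cataliotti, and S. Gherardini, arXiv:2602.11695.
\bibitem{Pechen} L. Lokutsievskiy and A. Pechen, arXiv:2109.04384; D. A. Abraamian, L. V. Lokutsievskiy, and A. N. Pechen, arXiv:2607.04320.
\bibitem{vomEnde} G. Dirr, F. vom Ende, and T. Schulte-Herbr\"uggen, arXiv:1905.01224; F. vom Ende, E. Malvetti, G. Dirr, and T. Schulte-Herbr\"uggen, arXiv:2303.01891.
\bibitem{Clivaz} F. Clivaz, R. Silva, G. Haack, J. B. Brask, N. Brunner, and M. Huber, Phys. Rev. Lett. \textbf{123}, 170605 (2019), arXiv:1903.04970.
\bibitem{Engines} H. Wojew\'odka-\'Sci\k{a}\.zko, Z. Pucha{\l}a, and K. Korzekwa, \emph{Resource engines}, arXiv:2304.09559.
\bibitem{Tscherbul} T. V. Tscherbul and P. Brumer, J. Chem. Phys. \textbf{142}, 104107 (2015).
\bibitem{Malvetti} E. Malvetti, F. vom Ende, G. Dirr, and T. Schulte-Herbr\"uggen, arXiv:2308.00561.
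\bibitem{Edmonds} J. Edmonds, in \emph{Combinatorial Structures and Their Applications} (Gordon and Breach, New York, 1970), p. 69.
\bibitem{Liang} S. Liang, P. De Los Rios, and D. M. Busiello, arXiv:2212.12074.
\bibitem{Silva} R. Silva, G. Manzano, P. Skrzypczyk, and N. Brunner, Phys. Rev. E \textbf{94}, 032120 (2016).
\bibitem{Frigerio} A. Frigerio, Commun. Math. Phys. \textbf{63}, 269 (1978).
\bibitem{HO} M. Horodecki and J. Oppenheim, Nat. Commun. \textbf{4}, 2059 (2013).
\bibitem{Lostaglio} M. Lostaglio, Rep. Prog. Phys. \textbf{82}, 114001 (2019).
\bibitem{Meroi} F. Meroi, C. Massri, M. Losada, G. Bellomo, and G. M. Bosyk, arXiv:2610.35433.
\end{thebibliography}

\end{document}
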